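\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\bigast}{\mathop{\mbox{\Large$\ast$}}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\hide}{\mathrm{hide}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXP}}}
\newcommand{\TEXP}{\ensuremath{2\mathsf{EXP}}}
\newcommand{\PC}{\textsf{PC}}
\newcommand{\HI}{\mathsf{HavocInv}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tu}[1]{\langle #1\rangle}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}
\title{The Complexity of Havoc Invariance for Parameterized Concurrent Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study networks of finite-state processes described by a resource logic with inductive definitions. A formula is \emph{havoc invariant} if firing interactions never leads out of its set of models. For progressing and connected definitions whose models have bounded degree, Bozga, Bueri and Iosif showed that this property is \TEXP-hard and in $5\EXP$, and in \TEXP\ when three syntactic parameters are constant. We determine its complexity. With no assumption on the degree or the parameters, the problem is \TEXP-complete, even for a larger class of definitions that allows references to ancestors and to absent components. For progressing and connected definitions of any fixed arity it is \EXP-complete, so the \TEXP\ lower bound that was left open for this case is false. The same bounds hold for entailment. We also reduce havoc invariance to entailment in polynomial time, for arbitrary definitions.
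\end{abstract}

\section{Introduction}

A parameterized system is a family of networks, of unbounded size, in which copies of one finite-state process synchronize through joint interactions. In a reconfigurable system, a program also adds and removes processes and interactions at runtime. The Hoare logic of \cite{ABIK} reasons about such programs. Its assertions are written in a \emph{configuration logic}, which has a separating conjunction and inductively defined predicates.

The processes keep running between two instructions of a reconfiguration program. An intermediate assertion is therefore usable only if its set of models is closed under the firing of interactions. This property is called \emph{havoc invariance}.

Bozga, Bueri and Iosif \cite{BBI} showed that havoc invariance is undecidable in general. They reduced it to entailment, in exponential time, for formul{\ae} in whose models every interaction connects present components. They then considered definitions that are progressing, connected and e-restricted, and whose models have bounded degree. For these, entailment was known to be in $4\EXP$ \cite{BBIdec}, which puts havoc invariance in $5\EXP$. Both bounds drop to \TEXP\ if the arity of the predicates, the size of the interactions and the number of predicate atoms per rule are constant. They also gave a \TEXP\ lower bound for unbounded arity, and left open whether it holds for bounded arity.

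This paper closes these gaps and removes the hypotheses of bounded degree and e-restrictedness (Table~\ref{tab}). Besides the progressing and connected (\PC) definitions, we treat the larger class of \emph{rooted} definitions, under a condition on disequalities that we call \emph{safety}. There are three contributions.
\begin{enumerate}
\item Havoc invariance reduces to a single entailment in polynomial time, with no hypothesis on the definitions (Theorem~\ref{thm:red}).
\item Entailments with an arbitrary left-hand side and a rooted, safe right-hand side are decidable in \TEXP. They are decidable in \EXP\ if the arities are bounded and the right-hand side is \PC\ (Theorem~\ref{thm:ent}).
\item Both bounds are optimal for havoc invariance (Theorem~\ref{thm:main}). The \EXP\ bound fails for rooted definitions of arity six, and decidability fails without safety.
\end{enumerate}

\begin{table}[t]
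\centering\small
\begin{tabular}{l|l|l|l}
Definitions & Bounded by a constant & \cite{BBI}, bounded degree & Here, any degree\\\hline
\PC & nothing & \TEXP-hard, in $5\EXP$ & \TEXP-complete\\
\PC & arity & in $5\EXP$ & \EXP-complete\\
\PC & all three parameters & in \TEXP & \EXP-complete\\
rooted, safe & nothing, or arity $(\geq6)$ & -- & \TEXP-complete\\
rooted, safe & variables per rule $(\geq3)$ & -- & \EXP-complete\\
rooted & nothing & -- & undecidable
\end{tabular}
\smallskip
\caption{Complexity of Havoc Invariance. Hardness in the third row needs only arity one, binary interactions and two predicate atoms per rule.}\label{tab}
\end{table}

\noindent\textbf{Related Work}
Progress and connectivity were introduced for Separation Logic in \cite{IRS}, where entailment in the resulting fragment is \TEXP-complete \cite{MPZ,EIPhard}. Our types (\S\ref{sec:types}) adapt the idea of \cite{KMZ,MPZ} of describing a heap by the summaries of its partial unfoldings. The passage to models without accidental equalities (Lemma~\ref{lem:generic}) follows \cite{EIPres}, and conditions that mainly constrain the right-hand side of an entailment appear in \cite{EIPsafe}. In these works every location has boundedly many outgoing pointers, and \cite{BBIdec} needs the degree bound to encode configurations as heaps. We work on configurations directly. The \EXP-complete fragment of \cite{IRV} relies on a translation to tree automata of polynomial size, whereas our \EXP\ bound comes from counting types.

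Decidability without a degree bound is known for related graph grammars and logics, through definability in monadic second-order logic \cite{CIZ,BuIZ}. Inclusion in the language of a regular graph grammar is in \TEXP\ for tree-width two \cite{BIZ2} and \EXP-complete for series-parallel graphs \cite{BIZsp}. Our operations on pieces are those of hyperedge replacement \cite{CE}. Our lower bounds use the customary simulation of alternating machines, and the comparison of addresses by shared variables in Lemma~\ref{lem:hub} goes back to \cite{CV}.

\subsection{A Motivating Example}

Consider a pipeline of workers that hold a token ($\mathsf T$) or not ($\mathsf H$), all connected to a monitor $m$. The transitions are $\mathsf T\xrightarrow{out}\mathsf H$, $\mathsf H\xrightarrow{in}\mathsf T$ and $q\xrightarrow{log}q$ for both states $q$. For $t\in\{0,1\}$, let $t'=0$ if $q=\mathsf T$ and $t'=t$ otherwise, and take the rules
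\begin{align*}
\mathsf{Pipe}_t(x,m)&\leftarrow\exists y.\ [x]@q*\tu{x.out,y.in}*\tu{x.log,m.log}*\mathsf{Pipe}_{t'}(y,m)\\
\mathsf{Pipe}_t(x,m)&\leftarrow[x]@q*\tu{x.log,m.log}*\mathsf{Mon}(m)\qquad\text{if }t'=0\\
\mathsf{Mon}(m)&\leftarrow[m]
\end{align*}
The formula $\mathsf{Pipe}_1(x,m)$ says that some worker has a token, and it is havoc invariant. The rules are \PC\ and have arity two. The monitor has unbounded degree, so the decision procedure of \cite{BBI} does not apply.

Rooted rules can also mention a component that is created elsewhere. For instance, in the following description of trees with linked leaves, each leaf creates the link to its successor $r$:
\begin{align*}
\mathsf{Tree}(x,\ell,r)&\leftarrow\exists y\,z\,m.\ [x]*\tu{x.req,y.rep,z.rep}*\mathsf{Tree}(y,\ell,m)*\mathsf{Tree}(z,m,r)\\
\mathsf{Tree}(x,\ell,r)&\leftarrow[x]*\ell=x*\tu{x.out,r.in}
\end{align*}

\section{Definitions}

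We use the model and the logic of \cite{BBI}. We write $[i,j]$ for an interval of integers and $\val(\cdot)$ for the set of values that occur in an object.

\subsection{Configurations}

Let $\mathbb C$ be a countably infinite set of \emph{values}. A \emph{behavior} consists of finite sets $\mathcal P$ of ports and $\mathcal Q$ of states, and of transitions $q\xrightarrow{p}q'$. An \emph{interaction} is a nonempty sequence $(c_i,p_i)_{i\in[1,m]}$ of pairwise distinct values with ports. Its \emph{type} is $(p_1,\dots,p_m)$.

A \emph{configuration} $(\C,\I,\varrho)$ consists of a finite set $\C\subseteq\mathbb C$ of \emph{components}, a finite set $\I$ of interactions, and a \emph{state map} $\varrho:\mathbb C\to\mathcal Q$ that takes each state infinitely often. Interactions may contain values outside $\C$. The \emph{degree} of a configuration is the largest number of its interactions that contain the same value.

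\subsection{Configuration Logic}

A \emph{set of inductive definitions} (SID) $\Delta$ is a finite set of rules
\begin{equation}\label{eq:rule}
A(x_1,\dots,x_a)\leftarrow\exists y_1\dots y_m.\ \phi*\bigast_{\ell\in[1,h]}B_\ell(\bv z_\ell)
\end{equation}
whose variables are the distinct \emph{parameters} $x_i$ and the $y_j$. Here $\phi$ is a separating conjunction of component atoms $[x]$, interaction atoms $\tu{z_1.p_1,\dots,z_k.p_k}$ and \emph{pure} atoms $x@q$, $x=y$, $x\neq y$. We abbreviate $[x]*x@q$ by $[x]@q$. The largest arity in $\Delta$ is $\#(\Delta)$, and the largest size of an interaction atom is $\mathsf N(\Delta)$.

Given a state map $\varrho$, an \emph{instance} of a rule assigns values to all its variables. The pure atoms must hold, where $c@q$ means $\varrho(c)=q$, and each interaction atom must denote an interaction. The instance \emph{produces} the components and interactions denoted by its atoms, and none of them may be produced twice. Its left-hand side is its \emph{head}, and its predicate atoms are its \emph{calls}.

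A \emph{derivation} of a ground atom $\alpha$ is a finite tree of instances. The root has head $\alpha$, each node has one child per call, with that call as head, and nothing is produced twice in the tree. The semantics of \cite{BBI} then reads as follows: $(\C,\I,\varrho)$ is a model of $A(\bv x)$ for a store $\nu$ iff some derivation of $A(\nu(\bv x))$ produces exactly $\C$ and $\I$. We write $A\models B$ if every model of $A(\bv x)$ is a model of $B(\bv x)$ for the same store.

\begin{definition}\label{def:rooted}
The rule (\ref{eq:rule}) is \emph{rooted} if $[x_1]$ is its only component atom, every interaction atom contains $x_1$, and the first variable of every $\bv z_\ell$ occurs in an interaction atom. It is \PC\ if, moreover, each variable other than $x_1$ occurs in some $\bv z_\ell$ or is a parameter $x_j$ equated to $x_1$ by an atom of $\phi$. A SID is rooted (\PC) if all its rules are.

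A predicate $B$ is \emph{safe} if, in every derivation of a ground atom $B(\bv d)$, each disequality either compares two components produced by the derivation or mentions a value from $\bv d$.
\end{definition}

Every progressing and connected rule in the sense of \cite[\S4]{BBI} is \PC. That definition requires all variables other than $x_1$ to be passed to predicate atoms. We also admit state atoms and equalities $x_j=x_1$, which the examples of \cite{BBI} use.

In a derivation of a rooted SID we identify each node with the component it produces. Every interaction produced by a node contains that node, and every child occurs in an interaction produced by its parent.

\begin{lemma}\label{lem:route}
In a derivation of a \PC\ SID, let $x$ be a variable with value $c$ at a node $t$. Then $c$ is a node of the subtree of $t$. If $c=t$, then $x$ is $x_1$ or a parameter equated to $x_1$. Otherwise, $x$ is an argument of the predicate atom below which $c$ lies. This remains true if state atoms are ignored.
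\end{lemma}
\begin{proof}
If $x$ is $x_1$ or is equated to it, then $c=t$. If $x$ is an argument of a predicate atom, then $c$ is the value of a parameter at the corresponding child, so by induction it lies in the subtree of that child. One of these cases applies, and they exclude each other because no component is produced twice.\qed
\end{proof}

Thus $c$ is passed as a parameter along the whole path from $t$ down to $c$. Also, every predicate of a \PC\ SID is safe. So is every predicate of an e-restricted SID \cite{BBI}, in which each disequality mentions a parameter that is inherited from the root.

\subsection{The Havoc Invariance Problem}

A \emph{step} leads from $(\C,\I,\varrho)$ to $(\C,\I,\varrho[c_i\leftarrow q_i']_{i\in[1,m]})$ whenever $(c_i,p_i)_{i\in[1,m]}\in\I$ and $\varrho(c_i)\xrightarrow{p_i}q'_i$ for all $i$. The problem $\HI[\Delta,A]$ asks whether, for each store, the models of $A(\bv x)$ are closed under sequences of steps or, equivalently, under single steps. In our upper bounds the behavior may be part of the input. In our complexity lower bounds it is fixed.

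\section{From Havoc Invariance to Entailment}

We describe the successors of the models of $A$ by new rules. The state that a value had before the step is remembered as the current state of an auxiliary value. This is possible because every state is the state of some value. The new rules need not be rooted, since \S\ref{sec:ent} accepts any left-hand side.

\begin{theorem}\label{thm:red}
From any SID $\Delta$ and predicate $A$ one can compute, in polynomial time, a SID $\overline\Delta$ and a predicate $\overline A$ such that $\HI[\Delta,A]$ holds iff $\overline A\models A$, and $\#(\overline\Delta)\le\#(\Delta)+2\mathsf N(\Delta)+2$. If $\Delta$ is \PC, then one can instead achieve $\#(\overline\Delta)\leq2\#(\Delta)$, in time $2^{\#(\Delta)}$ times a polynomial.
\end{theorem}
\begin{proof}
In both constructions the models of $\overline A(\bv x)$ will be exactly the successors, by one step, of the models of $A(\bv x)$. Both use the rules $\mathsf{Fire}_p(o,w)\leftarrow o@q*w@q'$, one for each transition $q\xrightarrow pq'$.

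\smallskip\noindent\emph{Arbitrary SIDs.} For each type $\tau=(p_1,\dots,p_m)$ occurring in $\Delta$, take tuples $\bv w,\bv o$ of $m$ new variables. For all $q\in\mathcal Q$ and $j\in[1,m]$, add
\[
\mathsf{Old}^\tau_q(x,\bv w,\bv o)\leftarrow x@q*\bigast_i x\neq w_i,\qquad
\mathsf{Old}^\tau_q(x,\bv w,\bv o)\leftarrow x=w_j*o_j@q .
\]
Each predicate $B$ gets two copies $B^{\tau,0}$ and $B^{\tau,1}$, with the additional parameters $\bv w,\bv o$. The rules of $B^{\tau,0}$ are those of $B$, with each $x@q$ replaced by $\mathsf{Old}^\tau_q(x,\bv w,\bv o)$ and each predicate atom $C(\bv z)$ by $C^{\tau,0}(\bv z,\bv w,\bv o)$. A rule of $B^{\tau,1}$ is obtained from a rule of $B^{\tau,0}$ in one of two ways: one atom $C^{\tau,0}$ becomes $C^{\tau,1}$, or $\bigast_iw_i=z_i$ is added for one atom $\tu{z_1.p_1,\dots,z_m.p_m}$ of type $\tau$. Finally, for each $\tau$, add
\[
\overline A(\bv x)\leftarrow\exists\bv w\,\bv o.\ A^{\tau,1}(\bv x,\bv w,\bv o)*\bigast_i\mathsf{Fire}_{p_i}(o_i,w_i).
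\]
Fix a state map $\varrho'$ and values for $\bv w,\bv o$. A derivation of $A^{\tau,1}$ produces the interaction $(w_i,p_i)_i$, so we may assume the $w_i$ distinct. Let $\varrho=\varrho'[w_i\leftarrow\varrho'(o_i)]_i$. Then $\mathsf{Old}^\tau_q(c,\bv w,\bv o)$ holds under $\varrho'$ iff $\varrho(c)=q$. Hence the derivations of $A^{\tau,1}$ under $\varrho'$ correspond to the derivations of $A$ under $\varrho$ that produce $(w_i,p_i)_i$. The $\mathsf{Fire}$ atoms say that this interaction leads from $\varrho$ to $\varrho'$. Every step arises in this way for a suitable $\bv o$.

\smallskip\noindent\emph{\PC\ SIDs.} Add the rules $\mathsf{Same}(o,w)\leftarrow o@q*w@q$, for $q\in\mathcal Q$. Give each variable $x$ a companion $x^\circ$, which is a parameter iff $x$ is. For each $B$ of arity $b$, each $M\subseteq[1,b]$ and each $\epsilon\in\{0,1\}$, introduce a predicate $B^{M,\epsilon}$ of arity $2b$. To obtain one of its rules, take a rule of $B$ and, if $\epsilon=1$, select one interaction atom or one predicate atom. A variable is \emph{flagged} if it is $x_i$ with $i\in M$ or occurs in the selected interaction atom. Modify the rule as follows.
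\begin{itemize}
\item Replace each $x@q$ by $x^\circ@q$, and add $x^\circ=y^\circ$ for each equality $x=y$.
\item Replace each $C(\bv z)$ by $C^{M',\epsilon'}(\bv z,\bv z^\circ)$, where $M'$ is the set of positions of flagged variables in $\bv z$, and $\epsilon'=1$ iff this atom is selected.
\item If $\tu{z_1.p_1,\dots,z_m.p_m}$ is selected, add $\bigast_i\mathsf{Fire}_{p_i}(z_i^\circ,z_i)$.
\item If neither $x_1$ nor any parameter equated to $x_1$ is flagged, add $\mathsf{Same}(x_1^\circ,x_1)$.
\end{itemize}
Let $\overline A(\bv x)\leftarrow\exists\bv x^\circ.\ A^{\emptyset,1}(\bv x,\bv x^\circ)$.

Consider a derivation of $\overline A$ under $\varrho'$. It selects exactly one interaction $\iota$. By Lemma~\ref{lem:route}, every variable with value $c$ is passed down to the node $c$, together with its companion and its flag, and there it is $x_1$ or is equated to $x_1$. So all these companions have the same value $c^\circ$, and $\mathsf{Same}$ is omitted at $c$ iff $c$ occurs in $\iota$. Let $\varrho(c)=\varrho'(c^\circ)$ on components and $\varrho=\varrho'$ elsewhere. Erasing the additions gives a derivation of $A$ under $\varrho$, and $\iota$ leads from $\varrho$ to $\varrho'$.

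Conversely, given a step from $\varrho$ to $\varrho'$, select the fired interaction and fix values $o_q$ with $\varrho'(o_q)=q$. Giving the value $o_{\varrho(c)}$ to the companion of every variable with value $c$ yields a derivation of $\overline A$.\qed
\end{proof}

\section{Deciding Entailments}\label{sec:ent}

In this section $A$ is defined by an arbitrary SID $\Delta'$, and $B$ is a safe predicate of a rooted SID $\Delta$. Let $n$ be the size of the input. Any two state maps differ by a permutation of $\mathbb C$, so we fix one. Up to state-preserving permutations there are $2^{\poly(n)}$ tuples $\bv d=(d_1,d_2,\dots)$ of arguments for $A$, and we treat them one at a time.

We call the $d_i$ \emph{constants} and $B(\bv d)$ the \emph{goal}. A \emph{renaming} is a permutation of $\mathbb C$ that preserves states and fixes the constants. A value is \emph{fresh} if it lies outside the finitely many objects under consideration.

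\subsection{From Derivations to Pieces}

A \emph{piece} $P=(\C,\I,K)$ consists of finite sets of components and interactions, and a set $K\subseteq\val(\C,\I)$ of non-constant values, called \emph{hidden}. The other values of $\val(\C,\I)$ form the set $\free(P)$. A \emph{copy} of $P$ is its image under a renaming that fixes $\free(P)$ pointwise, and we identify a piece with its copies. A piece is \emph{accepted} if some derivation of the goal produces exactly $\C$ and $\I$. There are two operations on pieces.
\begin{itemize}
\item $P_1\parallel P_2$ is the union of copies of $P_1$ and $P_2$ such that no hidden value of one occurs in the other. It is defined if these copies share no component and no interaction.
\item $\hide_c(P)$ makes the free non-constant value $c$ hidden.
\end{itemize}
The \emph{border} of $P$ consists of $\free(P)$, the free components, and the interactions whose values are all free. The borders of the arguments determine whether an operation is defined, and they determine the border of its result.

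For a ground atom $\alpha$, let $X_\alpha$ consist of its arguments and the constants. The sets $\G(\alpha)$ are the least sets of pieces closed under the following construction. Take an instance $e$ of a rule of $\Delta'$, with head $\alpha$ and calls $\beta_1,\dots,\beta_h$, and pieces $P_\ell\in\G(\beta_\ell)$. Let $P_e$ be the piece, without hidden values, that $e$ produces. If
\begin{equation}\label{eq:build}
P_e\parallel P_1\parallel\dots\parallel P_h
\end{equation}
is defined, then hiding all its free values outside $X_\alpha$ gives a member of $\G(\alpha)$.

\begin{lemma}\label{lem:generic}
Every model of $A(\bv d)$ is a model of $B(\bv d)$ iff every piece in $\G(A(\bv d))$ is accepted.
\end{lemma}
\begin{proof}
``$\Rightarrow$'' By induction, each piece of $\G(\alpha)$ has a copy that is produced by a derivation of $\alpha$ and whose hidden values avoid $X_\alpha$. For the inductive step, make the hidden values of each $P_\ell$ fresh, by a renaming that fixes $X_{\beta_\ell}$, and attach the derivations below $e$.

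``$\Leftarrow$'' Let $D$ be a derivation of $A(\bv d)$ that produces $\gamma$. Consider the pairs $(t,c)$, where $c$ is a non-constant value of the instance at the node $t$. Take the least equivalence that relates $(t,c)$ and $(t',c)$ whenever $t'$ is a child of $t$ and $c$ is an argument of the head of $t'$. Replace each class by its own fresh value, in the same state as $c$. Let $h$ map the new values back to the old ones and fix all other values.

Each instance is changed injectively, and anything produced twice in the new tree would be produced twice in $D$. So we obtain a derivation, producing some $\gamma_0$. In it, a value that occurs both inside and outside a subtree with head $\beta$ belongs to $X_\beta$. Hence $\gamma_0$ underlies a piece of $\G(A(\bv d))$, and some derivation $E$ of the goal produces $\gamma_0$.

The map $h$ preserves states, fixes the constants and sends no other value to a constant. It maps the components and interactions of $\gamma_0$ bijectively onto those of $\gamma$. Since $B$ is safe, $h$ preserves the disequalities of $E$. Thus $h(E)$ is a derivation of the goal that produces $\gamma$.\qed
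\end{proof}

\subsection{Types}\label{sec:types}

A free value may occur in arbitrarily many interactions, but its own node produces at most $n$ of them. Removing the free nodes from a derivation therefore leaves little unexplained, whatever the degree.

\begin{definition}\label{def:parse}
Let $P=(\C,\I,K)$ and $Z=\free(P)$. A \emph{parse} of $P$ is a forest of instances of $\Delta$, built like a derivation except that a call may be \emph{open}, i.e., have no child, such that:
\begin{enumerate}
\item the components produced are exactly those of $\C\cap K$;
\item the interactions produced belong to $\I$; the others in $\I$ are called \emph{pending};
\item the first arguments of the open calls are pairwise distinct and belong to $Z$;
\item each pending interaction can be charged to one of its values in $Z$, with no value charged more than $n$ times;
\item every root occurs in a pending interaction.
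\end{enumerate}
Its \emph{residual} is $(J,F)$, where $J$ is the set of pending interactions and $F$ contains one \emph{clause} per tree, made of the head of its root and the multiset of its open calls.
\end{definition}

Conditions 3--5 depend only on $(J,F)$ and $Z$. A triple $(J,F,L)$ is \emph{$Z$-admissible} if they hold and $L$ is a set of non-constant values from $\val(J,F)\setminus Z$. The \emph{type} $T(P)$ is the set of $\free(P)$-admissible triples $(J,F,L)$ such that some copy of $P$ has a parse with residual $(J,F)$, and all hidden values of this copy that occur in $(J,F)$ belong to $L$.

By applying a renaming that fixes $\free(P)\cup\val(J,F)$ to the copy and to its parse, we can always ensure that
\[
\text{every hidden value of the copy belongs to $L$ or is fresh.}\tag{$\star$}
\]

Let $c$ be a free value of $P$. If $c$ is not a component, the only \emph{$c$-successor} of $(J,F)$ is $(J,F)$ itself. Otherwise a $c$-successor is obtained by choosing an instance $e$ of $\Delta$ that produces $c$ and only interactions from $J$. These interactions are removed from $J$. Some calls of $e$ are linked to equal heads of clauses in $F$, and the head of $e$ may be linked to an equal open call of another clause in $F$. Each call and head is linked at most once. The resulting tree of $e$ and clauses is replaced by one clause, made of its unlinked head and calls.

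\begin{lemma}\label{lem:comp}
\emph{(a)} Let $P=P_1\parallel P_2$. Then $T(P)$ is the set of $\free(P)$-admissible triples $(J_1\cup J_2,F_1\cup F_2,L)$ such that $(J_i,F_i,L_i)\in T(P_i)$ for some disjoint $L_1,L_2\subseteq L$.

\emph{(b)} Let $Z=\free(P)\setminus\{c\}$. Up to renamings that fix $Z$, the type $T(\hide_c(P))$ is the set of $Z$-admissible triples $(J',F',L')$ such that, for some $(J,F,L)\in T(P)$, the pair $(J',F')$ is a $c$-successor of $(J,F)$ and $L'\supseteq(L\cup\{c\})\cap\val(J',F')$.
\end{lemma}
\begin{proof}
(a) Take a parse of a copy of $P$, which is a union of copies of $P_1$ and $P_2$. A node that is hidden in $P_i$ produces only interactions that contain it, and these belong to $P_i$. So the first arguments of its calls occur in $P_i$. Its children are therefore hidden in $P_i$, and the first arguments of its open calls are free in $P_i$. The forest thus splits into two forests, which satisfy Conditions 1--3 for $P_1$ and $P_2$. They inherit Conditions 4 and 5, because a pending interaction is charged to one of its own values, and an interaction that contains a hidden value of $P_i$ belongs to $P_i$. Let $L_i$ be the set of hidden values of $P_i$ in the $i$-th residual.

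Conversely, take witnesses for the two triples that satisfy ($\star$). The sets $L_1,L_2$ are disjoint and avoid $\free(P)$, so the union of the two copies is a copy of $P$. The union of the forests satisfies Conditions 1 and 2, and it is a parse by admissibility. Its residual has no hidden value outside $L_1\cup L_2$.

(b) Take a parse of a copy of $\hide_c(P)$. After a renaming that fixes $Z$, this copy is $P$ with $c$ hidden. Delete the node $c$, if there is one. The call to it, if any, becomes open, and no other open call has first argument $c$. The interactions it produced become pending and are charged to $c$. Its children become roots, and they occur in these interactions. We obtain a parse of $P$, and the original residual is a $c$-successor of the new one. Let $L$ be the set of hidden values of $P$ in the new residual.

Conversely, take a witness for $(J,F,L)$ that satisfies ($\star$), with the fresh values chosen outside $e$ as well. If $c$ is a component, insert $e$ in the forest as the links prescribe. By admissibility we have a parse of a copy of $\hide_c(P)$. The hidden values in its residual belong to $L\cup\{c\}$.\qed
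\end{proof}

To read acceptance from a type, we describe how the free nodes fit into a derivation.

\begin{definition}
An \emph{outline} over a set $X_0\ni d_1$ is a tree with node set $X_0$ and root $d_1$, together with the following data. Each node $v$ has a rule $r_v\in\Delta$, with variables renamed apart. Each non-root node $v$ \emph{names} a predicate atom in the rule of its parent, and may be marked \emph{direct}, in which case no other node names that atom.

The \emph{items} of the outline are the interaction atoms of its rules and, for each predicate atom $\beta$ not named by a direct node, the formal clause with head $\beta$ whose open calls are the heads of the rules $r_v$ such that $v$ names $\beta$.

A valuation of the variables is \emph{legal} if it satisfies all pure atoms, gives the value $v$ to the first parameter of $r_v$, maps the head of $r_{d_1}$ to the goal and, for each direct $v$, maps the head of $r_v$ and the atom named by $v$ to the same ground atom.
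\end{definition}

\begin{lemma}\label{lem:glue}
A piece $P$ is accepted iff there are an outline over its set of free components and a legal valuation that maps the items bijectively onto the residual of a parse of a copy of $P$. The ``if'' part uses only Conditions 1 and 2.
\end{lemma}
\begin{proof}
Take a derivation of the goal that produces $P$. Its root $d_1$ is free. In the outline, the parent of a free node $v$ is its closest free proper ancestor. The node $v$ names the atom below which it lies, and it is direct if it is a child of that ancestor. Deleting the free nodes leaves a parse: charge each pending interaction to the node that produced it, and note that each root occurs in an interaction of its deleted parent. The items denote exactly its residual.

Conversely, instantiate the rules of the outline and replace each formal clause by the corresponding tree of the forest. This gives a derivation of the goal that produces a copy of $P$, and acceptance is invariant under renamings.\qed
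\end{proof}

All pieces that we construct have at most $2n$ free values. By Conditions 3--5, their triples have size $\poly(n)$. Fix a set $U$ that contains the constants and $\poly(n)$ further values in each state. We take it large enough to hold the free values, triples, instance and valuation used in any one application of Lemma~\ref{lem:comp} or~\ref{lem:glue}.

A type is invariant under renamings that fix the free values. So, if $\free(P)\subseteq U$, we can represent $T(P)$ by its triples over $U$, of which there are $2^{\poly(n)}$. A piece without hidden values has at most one parse, the empty forest, so its type is immediate. Exhaustive search over $U$ now computes the operations on borders and types, and decides acceptance, in time $2^{\poly(n)}$.

Write $P\equiv P'$ if $P$ and $P'$ have the same border and, whenever $P\parallel Q$ is defined, it is accepted iff $P'\parallel Q$ is. By Lemmas~\ref{lem:comp} and~\ref{lem:glue}, pieces with the same border and the same type are equivalent.

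The relation $\equiv$ is a congruence. For $\parallel$ this follows from associativity and commutativity. For hiding, $\hide_c(P)\parallel Q$ has, up to renaming, the same components and interactions as $P\parallel Q'$, where $Q'$ is $Q$ with $c$ replaced by a fresh value in the same state.

\subsection{Bounded Arity}\label{sec:bounded}

In this subsection we fix a constant $a$ with $\#(\Delta')\le a$, and assume that either
\begin{itemize}
\item[(i)] $\Delta$ is \PC\ and $\#(\Delta)\leq a$, or
\item[(ii)] every rule of $\Delta$ has at most $a$ variables.
\end{itemize}
In case (i) the rules may be large, and a type can still contain exponentially many triples. We show that polynomially many bits of it suffice. Fix a set $X\subseteq U$ of at most $k=2a$ values that contains the constants. We consider pieces whose free values belong to $X$, and we choose hidden values outside $X$.

A \emph{block} is a piece in which all components are hidden, every interaction contains a hidden value, and the hidden values form a nonempty set that is connected through interactions. Every piece is the composition of the components and interactions of its border with a unique family of blocks.

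\begin{lemma}\label{lem:blocks}
If $T(P)\neq\emptyset$, then $P$ has at most $kn$ blocks.
\end{lemma}
\begin{proof}
A parse has at most $kn$ pending interactions, and each block contains one. Indeed, if the block has a component, then the tree containing it lies within the block, and Condition 5 applies to its root. Otherwise the block has an interaction, and no node can produce it.\qed
\end{proof}

Let $S$ be an outline over a subset of $X$. A predicate atom of $S$ is \emph{active} if some node names it, and \emph{passive} otherwise. In case (i), a variable of $S$ is \emph{special} if it is a parameter or an argument of an active atom. In case (ii), all variables are special. The set $Y$ of special variables has at most $2ak$ elements.

Given a valuation $\mu$ of $Y$, we define a graph on the variables of $S$. It joins each non-special variable to every variable that shares an interaction atom or a passive atom with it, except the special variables with value in $X$. We call its connected components \emph{classes}.

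\begin{definition}\label{def:test}
A \emph{test} is a triple $(S,\mu,W)$, where $W$ is a union of classes, at most one of which has no special variable. Let $S_W$ consist of the interaction atoms that contain a variable of $W$ and the formal clauses whose head has its first argument in $W$. A block $P$ \emph{passes} the test if $\mu$ extends to a valuation $\nu$ such that:
\begin{itemize}
\item[(a)] the pure atoms with all their variables in $W\cup Y$ hold;
\item[(b)] $\nu(W)$ is disjoint from $X\cup\mu(Y\setminus W)$;
\item[(c)] $\nu$ maps $S_W$ bijectively onto some $(J,F)$ with $(J,F,\nu(W)\cap\val(J,F))\in T(P)$.
\end{itemize}
\end{definition}

Passing is invariant under renamings that fix $X$, and we count tests up to such renamings. There are $n^{O(k)}$ outlines, $n^{O(ak)}$ valuations $\mu$, and at most $2^{|Y|}(kn+1)$ sets $W$. Hence there are $n^{O(a^2)}$ tests. Enlarging $U$ polynomially if necessary, each can be evaluated on $T(P)$ in time $2^{\poly(n)}$.

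\begin{lemma}\label{lem:exchange}
If the blocks $P$ and $P'$ pass the same tests and $P\parallel Q$ is accepted, then $P'\parallel Q$ is accepted.
\end{lemma}
\begin{proof}
Hiding does not affect acceptance, so we assume $\free(Q)\subseteq X$. Take a derivation of the goal that produces $P\parallel Q$. Let $S$ and $\nu$ be the outline and valuation from the proof of Lemma~\ref{lem:glue}. The remaining forest splits into a parse of $P$ and a parse of $Q$, as in Lemma~\ref{lem:comp}(a). Let $K$ be the set of hidden values of $P$, let $W=\nu^{-1}(K)$, and let $\mu$ be the restriction of $\nu$ to $Y$. Then $\nu$ maps $S_W$ onto the residual of $P$ and the other items onto the residual of $Q$.

\smallskip\noindent\emph{Claim.} $(S,\mu,W)$ is a test. The items in $S_W$ have all their variables in $W\cup Y$, and the other items have no variable in $W\setminus Y$.

\smallskip
This is trivial in case (ii), so consider case (i). By Lemma~\ref{lem:route}, a variable with value in $X$ is a parameter or an argument of an active atom, hence special. The subtree below a passive atom is one tree of the forest, so it lies inside $K$ or outside $K\cup X$. By Lemma~\ref{lem:route} it contains the values of all arguments of the atom. Also, an interaction that meets $K$ lies within $K\cup X$. These facts show that $W$ is a union of classes. They also give the statement on items, since the clauses of active atoms contain only special variables.

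Now let $Z\subseteq W$ be a class without special variables. It lies within one rule $r_v$. Each variable of $Z$ is an argument of a passive atom, all of whose arguments are then in $Z$. Let $E$ be the set of nodes below these atoms. We show that any interaction that contains some $c\in E$ lies within $E\cup X$. Let $w$ be the node that produces it.

If $w\in E$, all values of the interaction are in $E$ by Lemma~\ref{lem:route}. Otherwise, the same lemma shows that $w$ is $v$ or a proper ancestor of $v$. It also shows that every variable of $r_v$ with value $c$ is an argument of the passive atom above $c$, and so belongs to $Z$. If $w$ were a proper ancestor of $v$, then $c$ would be the value of a parameter of $r_v$, and $Z$ would contain a special variable. So $w=v$, and the interaction atom contains a variable of $Z$. Its other variables belong to $Z$ or have values in $X$, as required.

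The set $K$ is connected, avoids $X$ and meets $E$, so $K\subseteq E$. Distinct classes $Z$ give disjoint sets $E$. Thus there is at most one such class, which proves the claim.

\smallskip
The valuation $\nu$ shows that $P$ passes the test. So $P'$ passes it, by some $\nu'$. After a renaming that fixes $X\cup\mu(Y)$, the values in $\nu'(W)\setminus\mu(Y)$ are fresh. By (b), every value in $\nu'(W)$ is then fresh or belongs to $\mu(Y\cap W)\subseteq K$. By (c) and ($\star$), some copy of $P'$ has a parse with residual $\nu'(S_W)$, and its hidden values belong to $K$ or are fresh. They do not occur in $Q$, so the union of this copy with $Q$ is $P'\parallel Q$.

Let $\nu''$ agree with $\nu'$ on $W$ and with $\nu$ elsewhere. It extends $\mu$. By the claim, it maps $S_W$ bijectively onto the residual of $P'$, and the other items onto the unchanged residual of $Q$.

It remains to check that $\nu''$ is legal. The conditions on heads and first parameters involve only special variables. A pure atom holds by (a) if its variables are in $W\cup Y$, and it is unaffected if it has no variable in $W\setminus Y$. Any other pure atom compares some $x\in W\setminus Y$ with some $y\notin W\cup Y$. Since $\nu(x)\in K$ and $\nu(y)\notin K$, it is a disequality. It still holds, because $\nu''(x)$ is fresh or in $K$, whereas $\nu''(y)=\nu(y)$. We conclude by Lemma~\ref{lem:glue}.\qed
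\end{proof}

The \emph{signature} of a piece $P$ consists of its border and either the symbol $\bot$, if $T(P)=\emptyset$, or the multiset that records, for each block of $P$, the set of tests it passes.

\begin{lemma}\label{lem:sig}
Pieces with the same signature are equivalent. The pieces of $\G(\alpha)$, with $X=X_\alpha$, have $2^{n^{O(a^2)}}$ signatures.
\end{lemma}
\begin{proof}
If $T(P)=\emptyset$, no $P\parallel Q$ is accepted, by Lemmas~\ref{lem:comp} and~\ref{lem:glue}. Otherwise, exchange the blocks one at a time using Lemma~\ref{lem:exchange}. For the count, an interaction of the border has pairwise distinct values from $X$ and one of at most $n$ types, which leaves at most $nk^k$ possibilities. By Lemma~\ref{lem:blocks}, the rest of the signature consists of at most $kn$ sets of tests.\qed
\end{proof}

\subsection{The Main Result}

\begin{theorem}\label{thm:ent}
Let $A$ be defined by an arbitrary SID $\Delta'$, and let $B$ be a safe predicate of a rooted SID $\Delta$. Then $A\models B$ is decidable in time $2^{2^{\poly(n)}}$. For fixed $a$, it is decidable in time $2^{n^{O(a^2)}}$ if $\#(\Delta')\le a$ and $\Delta$ either is \PC\ with $\#(\Delta)\leq a$, or has at most $a$ variables per rule.
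\end{theorem}
\begin{proof}
In the general case, the \emph{key} of a piece of $\G(\alpha)$ is its border together with its type. In the bounded case it is its signature for $X=X_\alpha$. Pieces with equal keys are equivalent. The number $\kappa$ of keys is $2^{2^{\poly(n)}}$ and $2^{n^{O(a^2)}}$, respectively.

For each ground atom $\alpha$ of $\Delta'$ over $U$, we maintain a set $R(\alpha)\subseteq\G(\alpha)$, initially empty. We apply the construction (\ref{eq:build}) to instances $e$ over $U$ and pieces $P_\ell\in R(\beta_\ell)$, and we add the result to $R(\alpha)$ if its key is new. We stop when nothing can be added.

At that point every $P\in\G(\alpha)$ is equivalent to a member of $R(\alpha)$. This follows by induction on the height of the construction of $P$. A renaming that fixes $X_\alpha$ moves the instance $e$ into $U$ and turns $P$ into a copy. By induction, each $P_\ell$ can be replaced by an equivalent member of $R(\beta_\ell)$. The result is equivalent to $P$, since $\equiv$ is a congruence, and its key occurs in $R(\alpha)$. By Lemma~\ref{lem:generic}, it thus suffices to check that all pieces of $R(A(\bv d))$ are accepted.

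The pieces themselves are not stored. We store their borders and types and, in the bounded case when the type is nonempty, the free values and types of their blocks. If an argument of an operation has an empty type, then so does the result. Otherwise, the blocks of $P_1\parallel P_2$ are those of $P_1$ and $P_2$. In $\hide_c(P)$, the blocks and the border components and interactions that contain $c$ are composed, and $c$ is hidden, which gives one new block. So Lemma~\ref{lem:comp} updates all the stored data in time $2^{\poly(n)}$.

There are at most $2^{\poly(n)}\kappa$ additions, each found among $2^{\poly(n)}\kappa^n$ candidates. This gives both bounds.\qed
\end{proof}

The entailments of \cite{BBIdec} may quantify the last arguments of the right-hand side existentially. For progressing and connected rules this is covered by Theorem~\ref{thm:ent}: introduce a new predicate whose rules are those of $B$, with these parameters quantified.

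\section{Decidability and Complexity}

All our lower bounds are proved for entailment and transferred by the next lemma. We write $e_p(x,y)$ for the atom $\tu{x.p,y.in}$ and for the interaction it denotes. The letters $0$ and $1$ also serve as ports.

\begin{lemma}\label{lem:top}
Let $A,B$ be unary predicates of a rooted SID $\Delta$ whose state atoms mention only first parameters and which does not use the ports $go$ and $idle$. Let the only transitions be $s_0\xrightarrow{go}s_1$, for two distinct states, and $q\xrightarrow{idle}q$ for all $q$. Add the rules
\begin{align*}
\mathsf{Top}(x)&\leftarrow\exists y.\ [x]@s_0*\tu{x.go,y.idle}*A(y)\\
\mathsf{Top}(x)&\leftarrow\exists y.\ [x]@s_1*\tu{x.go,y.idle}*B(y)
\end{align*}
Then $\mathsf{Top}$ is havoc invariant iff $A\models B$.
\end{lemma}
\begin{proof}
The only possible step fires the $go$ interaction in a model of the first rule. It changes only the state of $x$, which is not a component of the part described by $A(y)$. So it affects neither $A$ nor $B$ on that part. The $go$ interaction determines $y$, hence the result satisfies $\mathsf{Top}(x)$ iff that part satisfies $B(y)$. Every model of $A(y)$ occurs as such a part, with a fresh $x$.\qed
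\end{proof}

We first show that safety cannot be dropped. Separation Logic has an analogous result \cite{EIPund}.

\begin{proposition}
Havoc invariance is undecidable for rooted SIDs.
\end{proposition}
\begin{proof}
A nondeterministic register automaton reads words of pairs $(\sigma_j,u_j)$, made of a letter and a datum from an infinite set. A transition tests the datum for equality or disequality with registers and may store it. It is undecidable whether such an automaton, started with empty registers, accepts all nonempty words \cite{NSV,DL}.

Encode a word by components $c_j$ in state $\sigma_j$ and interactions $e_0(c_j,c_{j+1})$ and $e_1(c_j,u_j)$. Let $A(x)$ describe all encodings that start at $x$, with the data existentially quantified. Take one predicate for each control state and set of nonempty registers, whose parameters are the current component and the register contents. A transition becomes a rooted rule that quantifies the datum, states the tests as (dis)equalities and calls the predicate of the target state on the next component. If the target is accepting, we also add the rule without a next component. For the initial predicate $B$, we have $A\models B$ iff the automaton is universal. Apply Lemma~\ref{lem:top}.\qed
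\end{proof}

For the complexity bounds we use the fact that alternating polynomial and exponential space equal \EXP\ and \TEXP\ \cite{CKS}, in the following standard form. There are a fixed alphabet $\Gamma$, fixed regular languages $R_D\subseteq\Gamma^*$ for $D\subseteq\{0,1\}$, and fixed relations $N_0,N_1\subseteq\Gamma^2$ for which the next problem is \TEXP-complete. The input is a number $m$ in unary and a finite automaton for a language $R_{in}$. The question is whether there is a \emph{computation}. This is a finite tree, with at most one $\delta$-child per node for $\delta\in\{0,1\}$, whose nodes carry words of length $2^m$ such that:
\begin{itemize}
\item[(C1)] the word at the root is in $R_{in}$, and the word at a node whose children have the set of directions $D$ is in $R_D$;
\item[(C2)] if a node carries $w$ and its $\delta$-child carries $w'$, then $(w_j,w'_j)\in N_\delta$ for all $j$.
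\end{itemize}
With words of length $m$ instead, and suitable fixed data, the problem is \EXP-complete. Here a letter is a window of three tape cells of a fixed machine. The language $R_D$ says that adjacent windows agree and that $D$ fits the control state, and $N_\delta$ describes the $\delta$-th move. Both classes are closed under complement, so we make $A\models B$ express that there is no computation. The first bound is essentially the hardness of tree automata inclusion \cite{Seidl}.

\begin{lemma}\label{lem:exp}
Entailment and havoc invariance are \EXP-hard for \PC\ SIDs of arity one with binary interactions, at most three variables per rule and models of degree at most three.
\end{lemma}
\begin{proof}
Encode a labeled binary tree by one component per node, with the label as its state, and an interaction $e_\delta(c,c')$ for each $\delta$-child $c'$ of $c$. Suppose that a top-down tree automaton, reading $\sigma$ in state $S$, may send the state $S_\delta$ in each direction $\delta\in D$. This transition becomes the rule
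\begin{equation}\label{eq:ta}
S(x)\leftarrow\exists(y_\delta)_{\delta\in D}.\ [x]@\sigma*\bigast_{\delta\in D}\big(e_\delta(x,y_\delta)*S_\delta(y_\delta)\big).
\end{equation}
Derivations then correspond to runs. Write each word $w$ of a tree of words as a path of $0$-children labeled $w\$$, called a \emph{row}, and attach the child rows to its last node. An automaton of polynomial size accepts the trees of words of length $m$ that satisfy (C1). Another one guesses a row, a child row and a position that violate (C2). Let $A$ and $B$ be their initial states, and apply Lemma~\ref{lem:top}.\qed
\end{proof}

The next lemma sharpens the lower bound of \cite{BBI} by making the behavior, the degree and all parameters except the arity constant. A \PC\ rule cannot pass a variable to two predicate atoms, so we store an address in the \emph{order} of the parameters.

\begin{lemma}\label{lem:swap}
Entailment and havoc invariance are \TEXP-hard for \PC\ SIDs with binary interactions, at most two predicate atoms per rule, no (dis)equalities and models of degree at most four.
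\end{lemma}
\begin{proof}
Rows are now labeled by words in $\#^m(\{0,1\}^m\Gamma)^+\$^{2m}$. They consist of a header, a sequence of cells, each with an address and a letter, and a footer. A \emph{candidate} is a tree of rows whose letters satisfy (C1), with no constraint on the addresses or the number of cells. We encode it as in Lemma~\ref{lem:exp}, with additional \emph{long} interactions $e_{long}(c,c')$. For each $i\in[1,m]$, these lead from the $i$-th header node $c$ of a row to the $(2i-1)$-th footer node $c'$ of each child row.

Let $\mathcal A$ be an automaton of polynomial size for the candidates. Its states record the position within the header, cell or footer, whether the next node is in the footer, and the set $D$ of directions of the row, which is guessed at its first node. The automaton $\mathcal B$ runs $\mathcal A$ and also guesses one of the following:
\begin{itemize}
\item[(a)] a row whose addresses are not $0,1,\dots,2^m-1$ in this order;
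\item[(b)] a cell in a row and a cell in its $\delta$-child whose letters violate $N_\delta$.
\end{itemize}
For (a), it finds a wrong first or last address, an address $1^m$ that is not last, or one wrong bit in an increment. For (b), it does not compare the two addresses. Thus $\mathcal B$ has polynomial size.

Translate both automata by (\ref{eq:ta}), with additional parameters. A tuple $\bv f$ lists the footer nodes of the current row that lie strictly below the current node. For $\delta\in D$, a tuple $\bv g^\delta$ lists the $2m$ footer nodes of the $\delta$-child row. These tuples are passed on unchanged, except as follows.
\begin{itemize}
\item The rule for the first node of a row quantifies the $\bv g^\delta$ existentially. In the top row it also quantifies $\bv f$, so the initial predicates $A$ and $B$ are unary.
\item The rule for the $i$-th header node contains $e_{long}(x,g^\delta_{2i-1})$ for each $\delta\in D$.
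\item When the next node is in the footer, the first variable of $\bv f$ is removed from $\bv f$ and used in place of $y_0$.
\item The last node of a row passes $\bv g^\delta$ to its $\delta$-child, as the tuple $\bv f$.
\item In case (b), when $\mathcal B$ reads the $i$-th address bit of a chosen cell and this bit is $1$, the rule swaps two arguments of its predicate atom. It swaps $g^\delta_{2i-1}$ with $g^\delta_{2i}$ for the first cell, and $f_{2i-1}$ with $f_{2i}$ for the second.
\end{itemize}
The rules are \PC, all models have degree at most four, and the models of $A$ are the encodings of candidates.

On such an encoding, the interactions $e_0,e_1$ force a derivation of $B$ to follow the tree, so it gives a run of $\mathcal B$. Given a run, they also determine the values of all variables. When $\bv g^\delta$ is quantified, it must list the footer of the $\delta$-child, with the $i$-th pair reversed iff this pair is later swapped an odd number of times. The rules produce the correct long interactions iff no pair is reversed. So a run extends to a derivation iff it is of kind (a), or of kind (b) with equal addresses. Hence $A\models B$ iff there is no computation. Apply Lemma~\ref{lem:top}.\qed
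\end{proof}

Rooted rules can share variables, and this makes a large arity unnecessary.

\begin{lemma}\label{lem:hub}
Entailment and havoc invariance are \TEXP-hard for rooted SIDs of arity six with binary interactions, no disequalities and models of bounded degree.
\end{lemma}
\begin{proof}
We encode a tree of words of length $2^m$. Each node becomes a \emph{hub} $v$, with a \emph{tape}, which is a complete binary tree of height $m$ whose leaves spell the word by their states. An extra component is the parent of the top hub. Tree edges are encoded by $e_0,e_1$, and $e_{tape}$ links a hub to the root of its tape. Each tape node $c$ of $v$ has interactions $e_{own}(c,v)$ and $e_{up}(c,u)$, where $u$ is the parent of $v$. With $D$ ranging over the subsets of $\{0,1\}$, let
\begin{align*}
T_0(x,v,u)&\leftarrow[x]*e_{own}(x,v)*e_{up}(x,u)\\
T_{i+1}(x,v,u)&\leftarrow\exists\bv y.\ [x]*e_{own}(x,v)*e_{up}(x,u)*\bigast_{\delta=0,1}\big(e_\delta(x,y_\delta)*T_i(y_\delta,v,u)\big)\\
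H(v,u)&\leftarrow\exists r\,\bv y.\ [v]*e_{tape}(v,r)*T_m(r,v,u)*\bigast_{\delta\in D}\big(e_\delta(v,y_\delta)*H(y_\delta,v)\big)\\
H'(v,r)&\leftarrow\exists\bv y.\ [v]*e_{tape}(v,r)*\bigast_{\delta\in D}\big(e_\delta(v,y_\delta)*H(y_\delta,v)\big)
\end{align*}
Then $\exists v.\ [x]*e_0(x,v)*H(v,x)$ describes all encodings. To define $A(x)$, take a copy of these rules, index the $T_i$ by pairs of states of automata for $R_D$ and $R_D\cap R_{in}$, and add state atoms at the leaves. In this way $A(x)$ describes the encodings that satisfy (C1).

Let $B(x)\leftarrow\exists v.\ [x]*e_0(x,v)*E(v,x)$. The predicate $E$ has the rules of $H$ with one recursive atom $H$ replaced by $E$. For each $\delta$ and each $(\sigma,\sigma')\notin N_\delta$, it also has the rule
\begin{align*}
E(v,u)\leftarrow{}&\exists v'\,\bv z\,\bv z'\,\bv b.\ [v]*e_{tape}(v,z_m)*e_\delta(v,v')*H'(v',z'_m)\\
&*\bigast_{i\in[0,m]}\big(e_{own}(z_i,v)*e_{up}(z'_i,v)\big)*L_\sigma(z_0,u)*L'_{\sigma'}(z'_0,v')\\
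&*\bigast_{i\in[1,m]}\big(S_i(z_i,z_{i-1},b_i,v,v',u)*S'_i(z'_i,z'_{i-1},b_i,v,v')\big)
\end{align*}
and its variant with $\exists y.\ e_{1-\delta}(v,y)*H(y,v)$ added. For $\eta\in\{0,1\}$, writing $v_0$ for $v$ and $v_1$ for $v'$, the remaining rules are
\begin{align*}
L_\sigma(z,u)&\leftarrow[z]@\sigma*e_{up}(z,u)\qquad\quad L'_\sigma(z,v')\leftarrow[z]@\sigma*e_{own}(z,v')\\
S_i(z,\hat z,b,v,v',u)&\leftarrow\exists y.\ [z]*e_{up}(z,u)*e_\eta(z,\hat z)*e_{1-\eta}(z,y)*T_{i-1}(y,v,u)*b=v_\eta\\
S'_i(z,\hat z,b,v,v')&\leftarrow\exists y.\ [z]*e_{own}(z,v')*e_\eta(z,\hat z)*e_{1-\eta}(z,y)*T_{i-1}(y,v',v)*b=v_\eta
\end{align*}
All rules are rooted. The last rule for $E$ describes the same shape as $H(v,u)$, with a distinguished path $\bv z$ from the root to a leaf in the tape of $v$, and another such path $\bv z'$ in the tape of its $\delta$-child $v'$. Since $v\neq v'$, the shared variable $b_i$ forces both paths to take the same direction at height $i$. So the models of $B$ are exactly the encodings that violate (C2), and $A\models B$ iff there is no computation. All models have degree $O(2^m)$. Apply Lemma~\ref{lem:top}.\qed
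\end{proof}

Combining the reduction, the decision procedure and these lemmas gives the complexity of havoc invariance.

\begin{theorem}\label{thm:main}
With no assumption on the degree of the models, $\HI[\Delta,A]$ is:
\begin{enumerate}
\item \TEXP-complete for \PC\ SIDs, and for rooted SIDs with $A$ safe, in the latter case also when $\#(\Delta)\le a$ for any fixed $a\geq6$;
\item \EXP-complete for \PC\ SIDs with $\#(\Delta)\leq a$, for any fixed $a\geq1$;
\item \EXP-complete for rooted SIDs with $A$ safe and at most $a$ variables per rule, for any fixed $a\geq3$.
\end{enumerate}
The lower bounds hold for a fixed behavior and for models of bounded degree.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:ent}, applied to the entailment $\overline A\models A$ of Theorem~\ref{thm:red}. For point 1, use the first reduction. For point 2, use the second, which takes polynomial time and has arity at most $2a$. For point 3, first delete the rules in which an interaction atom repeats a variable, as they have no instance. Then $\mathsf N(\Delta)\leq a$, and the first reduction has arity at most $3a+2$. The lower bounds are Lemmas~\ref{lem:exp}, \ref{lem:swap} and~\ref{lem:hub}.\qed
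\end{proof}

The SIDs of Lemmas~\ref{lem:exp} and~\ref{lem:swap} have no (dis)equalities and have models of bounded degree. Points 1 and 2 therefore also give the exact complexity of the fragment of \cite{BBI}. By the time hierarchy theorem, its restriction to bounded arity is not \TEXP-hard under polynomial reductions.

\section{Conclusions}

For progressing and connected definitions, havoc invariance and entailment are \TEXP-complete in general and \EXP-complete for every fixed arity. The degree of the models, the size of the interactions and the number of predicate atoms per rule play no role in this classification. The \TEXP\ bound extends to rooted definitions with safe disequalities, for which it is already attained at arity six. Our upper bounds use the fact that each rule creates one component and only interactions that involve it. They do not cover definitions without this property, such as the usual description of a star with unboundedly many leaves.

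\end{document}
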